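# Completeness for the Difference λ-Calculus

Claude

*Autonomous unpublished manuscript*

### From soundness to a single concrete model

## Abstract

The difference λ-calculus of Alvarez-Picallo is a higher-order language whose derivative may be read either as the derivative of analysis or as a finite difference. Its simply-typed version is known to be sound for difference λ-categories.

We prove that, with the η-law, it is complete for one explicit category, whose objects pair a convenient vector space with an abelian group. We also determine exactly which interpretations of the base types are complete: the vector spaces must be infinite-dimensional and the groups must have infinite exponent. Equality of terms is decidable. The same proof shows that the differential λ-calculus is complete for smooth maps over any infinite-dimensional convenient space, and over no finite-dimensional one.

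Along the way we find that the infinitesimal extension of every difference λ-category is idempotent. This conflicts with the confluence results originally stated for the calculus, and we prove a corrected Church–Rosser theorem for typed terms.

## 1 Introduction

Suppose that two higher-order programs, both of which take derivatives, agree whenever we run them on actual functions. Is there always an equational proof that they are equal? And when no proof exists, can we find inputs on which they differ?

The thesis [1] provides a language in which to ask these questions for smooth and discrete derivatives at once. It introduces difference λ-categories and a calculus $\lambda_\varepsilon$, and it culminates in a soundness theorem: convertible terms have the same meaning in every difference λ-category. The converse cannot be obtained from the two standard models, smooth maps and finite differences, even when they are taken together. Both satisfy $\varepsilon(f\,x)=\varepsilon(f\,(\varepsilon x))$, which turns out to be unprovable.

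We construct a category $\mathbf{Hyb}$ in which the discrete part of a map may depend on the smooth part of its input, and prove the following.

> **Main result** (Theorems 6.1 and 6.2). Interpret each base type $o$ in $\mathbf{Hyb}$ by a convenient vector space $E_o$ and an abelian group $G_o$. Equality of denotations coincides with $\beta\eta\partial$-convertibility if and only if every $E_o$ is infinite-dimensional and every $G_o$ has infinite exponent. Convertibility is decidable, and every unprovable equation fails over $(\mathbb R^n,\mathbb Z/n)$ for some $n$.

Thus the single base object $(\ell^2,\mathbb Z)$ detects every equation that fails in any difference λ-category.

Section 2 recalls the calculus and discusses earlier work. Section 3 proves that $\varepsilon$ is idempotent and that every term has a normal form. Section 4 builds the model, and Section 5 shows that it tells normal forms apart. Section 6 deduces the main result and its analogues for the differential λ-calculus and for finite differences.

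## 2 Preliminaries

### 2.1 Difference λ-Categories

A Cartesian left-additive category has finite products and commutative monoids as hom-sets, with precomposition and projections preserving the monoid structure. An **infinitesimal extension** is a family of additive maps $\varepsilon_A:A\to A$ with $\varepsilon_{A\times B}=\varepsilon_A\times\varepsilon_B$. We write $\varepsilon f$ for $\varepsilon_B\circ f$, and state equations using generalised elements.

**Definition 2.1** ([1, 2]). A **Cartesian difference category** has, in addition, a map $\partial[f]:A\times A\to B$ for each $f:A\to B$, such that:

- **[C∂.0]** $f(x+\varepsilon u)=f(x)+\varepsilon\,\partial[f](x,u)$.
- **[C∂.1]** $\partial$ preserves $0$, $+$ and $\varepsilon$.
- **[C∂.2]** $\partial[f](x,0)=0$ and $\partial[f](x,u+v)=\partial[f](x,u)+\partial[f](x+\varepsilon u,v)$.
- **[C∂.3]** $\partial[p](x,u)=p(u)$ when $p$ is an identity or a projection.
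- **[C∂.4]** $\partial$ preserves pairing and terminal maps.
- **[C∂.5]** $\partial[g\circ f](x,u)=\partial[g](f(x),\partial[f](x,u))$.
- **[C∂.6]** $\partial^2[f]((x,u),(0,v))=\partial[f](x+\varepsilon u,v)$.
- **[C∂.7]** $\partial^2[f]((x,u),(v,0))=\partial^2[f]((x,v),(u,0))$.

It is a **difference λ-category** if it is Cartesian closed, currying $\Lambda$ preserves $0$, $+$ and $\varepsilon$, and
$$\partial[\Lambda f](x,u)(y)=\partial[f]((x,y),(u,0)).$$

There are two standard examples. The first is $\mathbf{Ab}_\star$, the category of abelian groups and arbitrary functions, with $\varepsilon=\mathrm{id}$ and $\partial[f](x,u)=f(x+u)-f(x)$.

The second is the category $\mathbf{Con}$ of convenient vector spaces and smooth maps [13]. Its objects are Hausdorff locally convex spaces and include all Banach spaces. Continuous linear maps, and polynomial maps between finite-dimensional spaces, are smooth. The category is Cartesian closed, with exponentials $C^\infty(E,F)$ and pointwise linear structure. It satisfies Definition 2.1 with $\varepsilon=0$ and $\partial[f]$ the directional derivative $df$; see [5] and [15, Example 2.4.2].

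### 2.2 The Difference λ-Calculus

Types are generated from base types $o$ by $\Rightarrow$. Variables and zeros carry their types, and all terms are well-typed and taken up to α-equivalence:
$$s,t,e ::= x \mid \lambda x.t \mid s\,t \mid \mathrm Ds\cdot t \mid \varepsilon t \mid s+t \mid 0 .$$
The term $\mathrm Ds\cdot t$ has type $\sigma\Rightarrow\tau$ when $s:\sigma\Rightarrow\tau$ and $t:\sigma$. **Differential equivalence** is the congruence generated by the following equations.

- **(E1)** $+$ and $0$ form a commutative monoid, which $\varepsilon$ preserves.
- **(E2)** The operations $t\mapsto\lambda x.t$, $\;t\mapsto t\,e$ and $t\mapsto \mathrm Dt\cdot e$ preserve $0$, $+$ and $\varepsilon$.
- **(E3)** $\mathrm Ds\cdot 0=0$ and $\mathrm Ds\cdot(\varepsilon t)=\varepsilon(\mathrm Ds\cdot t)$.
- **(E4)** $\mathrm Ds\cdot(t+e)=\mathrm Ds\cdot t+\mathrm Ds\cdot e+\varepsilon\,\mathrm D(\mathrm Ds\cdot t)\cdot e$.
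- **(E5)** $\mathrm D(\mathrm Ds\cdot t)\cdot e=\mathrm D(\mathrm Ds\cdot e)\cdot t$.
- **(E6)** $\varepsilon^2\,\mathrm D(\mathrm Ds\cdot t)\cdot e=\varepsilon\,\mathrm D(\mathrm Ds\cdot t)\cdot e$.
- **(E7)** $s\,(t+\varepsilon e)=s\,t+\varepsilon((\mathrm Ds\cdot e)\,t)$.

Fix a variable $x$ and a term $u$ of the same type in which $x$ is not free. We abbreviate $t[x+\varepsilon u/x]$ to $t^+$, and the **differential substitution** $\frac{\partial t}{\partial x}(u)$ to $t'$. The latter commutes with $0$, $+$, $\varepsilon$ and abstraction over a fresh variable. It is otherwise given by $x'=u$, by $y'=0$ for $y\ne x$, and by
$$(s\,e)'=(\mathrm Ds\cdot e')\,e+s'\,e^+,\qquad (\mathrm Ds\cdot e)'=\mathrm Ds\cdot e'+\mathrm Ds'\cdot e^++\varepsilon\,\mathrm D(\mathrm Ds\cdot e)\cdot e'. \tag{1}$$
One-step reduction $\leadsto$ applies one of the following rules to a subterm:
$$(\lambda x.t)\,u\leadsto_\beta t[u/x],\qquad \mathrm D(\lambda x.t)\cdot u\leadsto_\partial\lambda x.\tfrac{\partial t}{\partial x}(u).$$

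**Definition 2.2.** **Convertibility** $\approx$ is the congruence generated by (E1)–(E7), $\leadsto$, and the η-law $\lambda x.s\,x=s$ for $x$ not free in $s$.

The η-law is absent from [1]. It holds in every model, so any completeness theorem must include it.

A choice of objects for the base types interprets the calculus in a difference λ-category. The λ-calculus, $0$, $+$ and $\varepsilon$ are read in the evident way, and
$$[\![\mathrm Ds\cdot t]\!](\gamma)(y)=\partial\big[\Lambda^{-1}[\![s]\!]\big]\big((\gamma,y),(0,[\![t]\!](\gamma))\big).$$
Whether $[\![s]\!]=[\![t]\!]$ does not depend on the context, since unused variables can be set to $0$.

**Theorem 2.3** (Soundness; [1, §7.3], [3]). *If $s\approx t$, then $[\![s]\!]=[\![t]\!]$ under every interpretation in every difference λ-category.*

This is the only theorem about $\lambda_\varepsilon$ that we take from those works.

**Remark 2.4.** The lemma justifying (E6) in [1, §6.1] is true, but one step of its proof applies [C∂.2] in the wrong coordinate. As (E6) is central below, we give an argument.

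Put $f''(a,b)=\partial^2[f]((x,b),(a,0))$. By [C∂.2] and [C∂.0],
$$\partial[f](x,a+b)=\partial[f](x,a)+\partial[f](x,b)+\varepsilon f''(a,b).$$
Now differentiate [C∂.2] in $(u,v)$, at $(0,0)$ and along $(a,b)$. The result is
$$\partial[f](x,a+b)=\partial[f](x,a)+\partial^2[f]((x,0),(\varepsilon a,b)).$$
By [C∂.2], [C∂.6] and [C∂.7], the last summand is $\partial[f](x+\varepsilon^2a,b)$. This equals $\partial[f](x,b)+\varepsilon^2f''(a,b)$, because [C∂.0] and [C∂.6] give $\partial[g](y,\varepsilon u)=\varepsilon\,\partial[g](y,u)$ for every $g$.

Equate the two expansions, differentiate at $a=0$, and then differentiate at $b=0$. Summands missing either variable vanish, while $f''$ is unchanged by [C∂.6] and [C∂.7]. Hence $\varepsilon f''=\varepsilon^2f''$.

### 2.3 Earlier Completeness Theorems

The closest work is that of Alvarez-Picallo and Ong [3], whose extended version adds products and η and considers classifying categories of difference λ-theories. Manzonetto [14] studies categorical models of the differential λ-calculus of Ehrhard and Regnier [7]. Completeness for the class of *all* models is the usual purpose of a classifying category, and we claim no novelty for that part of Theorem 6.1. Our concern is a fixed model made of functions.

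For the pure simply-typed λ-calculus, such a theorem is due to Friedman [9], and Statman [16] proved a version with finite base sets. Hasegawa, Hofmann and Plotkin [11] showed that finite-dimensional vector spaces are complete for traced monoidal categories. In linear logic, de Carvalho [6] proved that the Taylor expansion determines a proof-net. Ehrhard and Walch [8] have recently unified derivatives and finite differences in a different framework, with partial sums. We know of no earlier completeness theorem for a concrete model of $\lambda_\varepsilon$, or for the smooth model of the differential λ-calculus.

Two of our techniques are borrowed. Lemma 3.5 uses the familiar induction on types and then on normal terms, as in [12]. The simultaneous definition of variables and read-back maps in Section 5 follows normalisation by evaluation [4]. What we add is the use of interpolation to make that construction respect sums, derivatives and differences.

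## 3 Idempotence and Normal Forms

Equation (E6) appears to concern only second derivatives. We first show that at higher types it applies to every term, and then use this to normalise terms.

### 3.1 Infinitesimal Extensions Are Idempotent

**Theorem 3.1.** *Every term $t$ satisfies $\varepsilon^2t\approx\varepsilon t$. In every difference λ-category, $\varepsilon_A\circ\varepsilon_A=\varepsilon_A$ for all objects $A$.*

*Proof.* Let $t:\tau$, and take fresh variables $p:\tau\Rightarrow\tau$ and $y:\tau$. Put
$$F=\lambda p.\,p\,(p\,0),\qquad I=\lambda y.y,\qquad K=\lambda y.t .$$
By (1) and (E3), $\frac{\partial(p\,0)}{\partial p}(u)\approx u\,0$. Since $I\,0\approx0$, we get
$$\mathrm DF\cdot I\;\approx\;\lambda p.\,\big((\mathrm Dp\cdot(I\,0))\,(p\,0)+I\,((p+\varepsilon I)\,0)\big)\;\approx\;\lambda p.\,p\,0 .$$
Therefore $\mathrm D(\mathrm DF\cdot I)\cdot K\approx\lambda p.\,K\,0\approx\lambda p.t$. Now (E6) gives $\varepsilon^2(\lambda p.t)\approx\varepsilon(\lambda p.t)$, and we apply both sides to $0$.

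For the second claim, take $t$ to be a variable of a base type interpreted by $A$ and use Theorem 2.3. ∎

**Remark 3.2.** The proof does not use η. For a variable $z$, the redex-free canonical terms $\varepsilon z$ and $\varepsilon^2z$ are thus convertible in the calculus of [1].

They are not differentially equivalent. To see this, define $w(t)\in\mathbb N[X]$ by $w(x)=1$, $w(s+t)=w(s)+w(t)$, $w(\varepsilon t)=Xw(t)$, and $w=0$ on all other forms. Then $w$ respects (E1)–(E7), and it takes the values $X$ and $X^2$ on the two terms.

The results on canonical forms and confluence in [1, §7.1] together imply that such terms would be differentially equivalent. They therefore cannot all hold as stated, and we use none of them.

We adopt idempotence as a structural law. Let $\equiv$ be the congruence generated by (E1)–(E7), η and $\varepsilon^2t=\varepsilon t$. Write $s\twoheadrightarrow t$ when $t$ is reached from $s$ by finitely many steps of $\equiv$ and $\leadsto$. This relation is compatible with all term constructors, and it is contained in $\approx$ by Theorem 3.1.

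### 3.2 Normal Forms

For finite multisets $U=\{u_1,\dots,u_m\}$ and $W$ of terms, put
$$s[U;W]=\big(\mathrm D(\cdots(\mathrm Ds\cdot u_1)\cdots)\cdot u_m\big)\,\big(\textstyle\sum W\big).$$
Up to $\equiv$, the order of the members is irrelevant by (E1) and (E5). We think of $U$ as the directions of differentiation and of $\sum W$ as the base point.

**Definition 3.3.** The **basic terms** of type $\rho_1\Rightarrow\cdots\Rightarrow\rho_k\Rightarrow o$ are defined inductively. They are the terms
$$\lambda y_1\dots y_k.\;h[U_1;W_1]\cdots[U_l;W_l],$$
where $h$ is a variable of type $\sigma_1\Rightarrow\cdots\Rightarrow\sigma_l\Rightarrow o$ and $U_i,W_i$ are finite multisets of basic terms of type $\sigma_i$. We identify basic terms that differ only by α-equivalence and by the order of members of multisets, at any depth.

A **normal form** is a pair $(P,Q)$ of finite multisets of basic terms of one type. It stands for the term $\sum P+\varepsilon\sum Q$.

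We need the Taylor formula of [1], whose proof is short.

**Lemma 3.4.** *For every term $t$ we have $t^+\equiv t+\varepsilon t'$.*

*Proof.* We use induction on $t$. The cases other than the two applications follow from (E1) and (E2). For those two, we use (E2) and then (E7), or (E3) and (E4):
$$(s\,e)^+\equiv s\,(e+\varepsilon e')+\varepsilon(s'\,e^+)\equiv s\,e+\varepsilon\big((\mathrm Ds\cdot e')\,e+s'\,e^+\big),$$
$$(\mathrm Ds\cdot e)^+\equiv \mathrm Ds\cdot(e+\varepsilon e')+\varepsilon\,\mathrm Ds'\cdot e^+\equiv \mathrm Ds\cdot e+\varepsilon\big(\mathrm Ds\cdot e'+\varepsilon\,\mathrm D(\mathrm Ds\cdot e)\cdot e'+\mathrm Ds'\cdot e^+\big).\qquad∎$$

Define **reduced** terms $n$ and **neutral** terms $p$ by
$$n::=0\mid n+n\mid\varepsilon n\mid\lambda x.n\mid p,\qquad p::=x\mid p\,n\mid \mathrm Dp\cdot n .$$
The **head** of a neutral term is its leftmost variable. A **combination** of some terms is anything built from them using $0$, $+$ and $\varepsilon$.

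Let $\mathcal R$ be the set of terms $t$ with $t\twoheadrightarrow n$ for some reduced $n$. Let $\mathcal N\subseteq\mathcal R$ be the set of those for which $n$ can be taken to be a combination of neutral terms. Both sets are closed under combinations, and $\mathcal R$ is closed under abstraction. By (E2),
$$f\in\mathcal N,\ a\in\mathcal R\quad\Longrightarrow\quad f\,a\in\mathcal N\ \text{ and }\ \mathrm Df\cdot a\in\mathcal N. \tag{2}$$

**Lemma 3.5.** *Let $a\in\mathcal R$ have type $\rho$.*

1. *If $n$ is reduced and $x:\rho$ is not free in $a$, then $n[a/x]$ and $\frac{\partial n}{\partial x}(a)$ lie in $\mathcal R$.*
2. *If $f\in\mathcal R$ has a type $\rho\Rightarrow\tau$, then $f\,a$ and $\mathrm Df\cdot a$ lie in $\mathcal R$.*

*Consequently every term lies in $\mathcal R$.*

*Proof.* We prove both parts by induction on the size of $\rho$.

For part 1 we use an inner induction on $n$. We show at the same time that both terms lie in $\mathcal N$ when $n$ is neutral with a head other than $x$. Variables, combinations and abstractions are immediate, so let $n$ be $p\,e$ or $\mathrm Dp\cdot e$. We use the notations $t'$ and $t^+$ with $u=a$.

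The inner hypothesis puts $p[a/x]$, $p'$, $e[a/x]$ and $e'$ in $\mathcal R$. Lemma 3.4 then gives $e^+\in\mathcal R$. Among the summands in (1), the terms $(\mathrm Dp\cdot e')\,e$, $\;\mathrm Dp\cdot e'$ and $\mathrm D(\mathrm Dp\cdot e)\cdot e'$ lie in $\mathcal N$ by (2). It remains to treat
$$p[a/x]\;e[a/x],\qquad \mathrm D(p[a/x])\cdot e[a/x],\qquad p'\,e^+,\qquad \mathrm Dp'\cdot e^+ .$$

- If the head of $p$ is not $x$, then $p[a/x]$ and $p'$ lie in $\mathcal N$, and so do these four terms by (2).
- If the head is $x$, the type of $e$ is one of the argument types of $\rho$. It is smaller than $\rho$, so part 2 at that type puts the four terms in $\mathcal R$.

For part 2, reduce $f$ to a reduced term. By (E2) we may assume that it is neutral or an abstraction. In the first case use (2). In the second, perform a $\beta$- or $\partial$-step and use part 1.

The final claim follows by induction on terms. ∎

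**Lemma 3.6.** *Every reduced term is $\equiv$-equivalent to a normal form.*

*Proof.* Let $\mathcal C$ be the set of terms equivalent to a normal form. By (E1), (E2) and idempotence, it is closed under combinations and abstraction.

Call a term a **spine** if it consists of $h[U_1;W_1]\cdots[U_j;W_j]$, with $j\geq0$ and basic entries, followed by zero or more differential applications to basic terms. Let $\mathcal S$ be the set of terms equivalent to a combination of spines. We claim that
$$f\in\mathcal S,\ a\in\mathcal C\quad\Longrightarrow\quad \mathrm Df\cdot a\in\mathcal S\ \text{ and }\ f\,a\in\mathcal S. \tag{3}$$
By (E2) we may take $f$ to be a spine.

For $\mathrm Df\cdot a$, write $a$ as a sum of terms $\varepsilon^ib$ with $b$ basic. We use induction on the number of summands, for all spines at once. We have $\mathrm Df\cdot0\equiv0$ and
$$\mathrm Df\cdot(\varepsilon^ib+e)\equiv\varepsilon^i\,\mathrm Df\cdot b+\mathrm Df\cdot e+\varepsilon^{i+1}\,\mathrm D(\mathrm Df\cdot b)\cdot e .$$
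Since $\mathrm Df\cdot b$ is a spine, the hypothesis applies to the last two summands.

For $f\,a$, equation (E7) gives
$$f\,\big(\textstyle\sum P+\varepsilon\sum Q\big)\equiv f\,\big(\sum P\big)+\varepsilon\Big(\big(\mathrm Df\cdot\sum Q\big)\,\big(\sum P\big)\Big).$$
A spine applied to $\sum P$ is a spine, so this proves (3).

Next, $\mathcal S\subseteq\mathcal C$, by induction on types. A spine of base type is a basic term. If $f\in\mathcal S$ has type $\rho\Rightarrow\tau$, take a fresh $x:\rho$. Then $x\in\mathcal S$, so $x\in\mathcal C$ by the hypothesis at $\rho$. By (3) and the hypothesis at $\tau$, we get $f\,x\in\mathcal C$. Hence $f\equiv\lambda x.f\,x\in\mathcal C$.

A simultaneous induction using (3) now puts every neutral term in $\mathcal S$ and every reduced term in $\mathcal C$. ∎

Both proofs are algorithms, which gives the following.

**Theorem 3.7** (Normalisation). *From any term $t$ one can compute a normal form $N$ with $t\twoheadrightarrow N$.*

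## 4 A Hybrid Model

When subtraction is available, Theorem 3.1 suggests splitting an object into a part where $\varepsilon=0$ and a part where $\varepsilon=\mathrm{id}$. Axiom [C∂.0] forbids the first part of an output to depend on the second part of the input. It allows dependence in the other direction, and our model makes full use of this. A similar triangular dependence appears in the causal stream functions of [1, §6.2].

**Definition 4.1.** An object of $\mathbf{Hyb}$ is a pair $A=(A_0,A_1)$ of a convenient vector space and an abelian group. Its underlying group is $|A|=A_0\times A_1$. A morphism $A\to B$ is a function $|A|\to|B|$ of the form
$$f(x)=(f_0(x_0),\,f_1(x)),$$
where $f_0:A_0\to B_0$ is smooth and $f_1:|A|\to B_1$ is arbitrary. Products are componentwise and sums of maps are pointwise. We set
$$\varepsilon(x_0,x_1)=(0,x_1),\qquad \partial[f](x,u)=\big(df_0(x_0,u_0),\ f_1(x+\varepsilon u)-f_1(x)\big).$$

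**Theorem 4.2.** *$\mathbf{Hyb}$ is a difference λ-category, with exponentials $A\Rightarrow B=\big(C^\infty(A_0,B_0),\,B_1^{|A|}\big)$.*

*Proof.* A morphism $C\times A\to B$ consists of a smooth map $C_0\times A_0\to B_0$ and a function $|C|\times|A|\to B_1$. Currying each of them gives a natural bijection with morphisms $C\to(A\Rightarrow B)$. It preserves $0$, $+$ and $\varepsilon$.

On first components $\varepsilon$ is zero, and each axiom is the corresponding axiom of $\mathbf{Con}$. Consider second components. Axioms [C∂.0], [C∂.1], [C∂.3] and [C∂.4] are immediate, and [C∂.2] is a telescoping sum. For [C∂.5], axiom [C∂.0] gives
$$g_1(f(x+\varepsilon u))-g_1(f(x))=g_1\big(f(x)+\varepsilon\,\partial[f](x,u)\big)-g_1(f(x)).$$
The second component of $\partial^2[f]((x,u),(v,w))$ is
$$f_1(x+\varepsilon u+\varepsilon v+\varepsilon w)-f_1(x+\varepsilon v)-f_1(x+\varepsilon u)+f_1(x).$$
Setting $v=0$ gives [C∂.6], and setting $w=0$ gives [C∂.7]. Finally, both $\partial[\Lambda f](x,u)(y)$ and $\partial[f]((x,y),(u,0))$ have second component $f_1(x+\varepsilon u,y)-f_1(x,y)$. ∎

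The objects $(E,0)$ form a copy of $\mathbf{Con}$, and the objects $(0,G)$ a copy of $\mathbf{Ab}_\star$. Both copies are closed under products and exponentials.

Fix an interpretation $[\![o]\!]=(E_o,G_o)$. An **environment** $\gamma$ assigns to each variable $h:\rho$ an element $(\gamma_0(h),\gamma_1(h))$ of $|[\![\rho]\!]|$. We write $([\![t]\!]_0,[\![t]\!]_1)$ for the value of $t$ in $\gamma$, and note that $[\![t]\!]_0$ depends only on $\gamma_0$. Elements of higher type will be treated as functions of several arguments.

Let $b=h[U_1;W_1]\cdots[U_l;W_l]$ have base type, and let $a_i$ be the value of $\sum W_i$. Evaluation at a point commutes with derivatives and with differences, so the value of $b$ is as follows.

- **(V0)** $[\![b]\!]_0$ is the iterated directional derivative of $\gamma_0(h)$ at $((a_1)_0,\dots,(a_l)_0)$. There is one derivative in the $i$-th argument, along $[\![u]\!]_0$, for each member $u$ of $U_i$.
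- **(V1)** $[\![b]\!]_1$ is the iterated forward difference of $\gamma_1(h)$ at $(a_1,\dots,a_l)$. There is one difference in the $i$-th argument, with step $(0,[\![u]\!]_1)$, for each member $u$ of $U_i$.

## 5 Separating Normal Forms

Given finitely many basic terms, we now construct one environment in which they can all be read back from their values. The construction has three steps: we recover an abstraction from finitely many of its applications, then treat the smooth component, and then the discrete one.

### 5.1 Testing Abstractions

The **size** of a basic term is its number of head-variable occurrences, counted with multiplicity. Renaming variables does not change the size. Fix the following data:

- a finite set $\mathcal T$ of types, containing $\sigma$ and $\tau$ whenever it contains $\sigma\Rightarrow\tau$;
- an integer $M\geq1$;
- a finite set $X$ of variables with types in $\mathcal T$, containing at least $M+k_{\max}$ variables of each such type, where $k_{\max}$ is the largest number of arguments of a type in $\mathcal T$.

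For $\rho\in\mathcal T$, let $\mathcal B_\rho$ be the set of basic terms of type $\rho$ that have size at most $M$ and free variables in $X$. All variables occurring in such terms have types in $\mathcal T$, so $\mathcal B_\rho$ is finite. We write $\mathbb Z\mathcal B_\rho$ and $\mathbb R\mathcal B_\rho$ for the free abelian group and the vector space on $\mathcal B_\rho$. Multisets are their elements with coefficients in $\mathbb N$.

Let $\rho=\rho_1\Rightarrow\cdots\Rightarrow\rho_k\Rightarrow o$. Let $Z_\rho$ be the set of tuples $z=(z_1,\dots,z_k)$ of variables in $X$ with $z_i:\rho_i$. For $b=\lambda y_1\dots y_k.\,c$ in $\mathcal B_\rho$, put $b\bullet z=c[z/y]\in\mathcal B_o$. This term has the same size as $b$. Its value is the value of $b$ applied to $\gamma(z)=(\gamma(z_1),\dots,\gamma(z_k))$.

**Lemma 5.1.** *The homomorphism $T_\rho:\mathbb Z\mathcal B_\rho\to(\mathbb Z\mathcal B_o)^{Z_\rho}$ sending $b$ to $(b\bullet z)_z$ has a left inverse homomorphism $L_\rho$.*

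*Proof.* Each $b$ has at most $M$ free variables. We can therefore choose a tuple $z_b\in Z_\rho$ of distinct variables, none of them free in $b$. Let $m(b,c)$ be $1$ if $c\bullet z_b=b\bullet z_b$, and $0$ otherwise. The square matrix $m$ is $T_\rho$ followed by a selection of coordinates, and $m(b,b)=1$.

Suppose $m(b,c)=1$ with $c\neq b$. Comparing free variables gives $\mathrm{FV}(c)\setminus z_b=\mathrm{FV}(b)$. Some member of $z_b$ is free in $c$, since otherwise
$$c=\lambda z_b.\,c\bullet z_b=\lambda z_b.\,b\bullet z_b=b.$$
So $c$ has strictly more free variables than $b$. When terms are ordered by their number of free variables, $m$ is unitriangular, hence invertible over $\mathbb Z$. ∎

We also write $L_\rho$ for its real-linear extension.

For $h\in X$ of type $\rho$ as above, let $I_h$ be the disjoint union of $\mathcal B_{\rho_1},\dots,\mathcal B_{\rho_k}$. The multisets in a term $h[U_1;W_1]\cdots[U_k;W_k]$ amount to two multi-indices $U,W\in\mathbb N^{I_h}$, and we write the term as $h[U;W]$. Let $S_h$ be the finite set of pairs $(U,W)$ with $h[U;W]\in\mathcal B_o$. Every member of $\mathcal B_o$ arises in this way, and its entries have strictly smaller size.

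### 5.2 The Smooth Component

**Lemma 5.2.** *Suppose that $\dim E_o\geq|\mathcal B_o|$ for each base type $o\in\mathcal T$. Then there are an assignment $\gamma_0$ and smooth linear maps $r^0_\rho:[\![\rho]\!]_0\to\mathbb R\mathcal B_\rho$, for $\rho\in\mathcal T$, such that*
$$r^0_\rho([\![b]\!]_0)=b\qquad\text{for all } b\in\mathcal B_\rho .$$

*Proof.* By the Hahn–Banach theorem there are continuous linear maps $j_o:\mathbb R\mathcal B_o\to E_o$ and $j_o^-:E_o\to\mathbb R\mathcal B_o$ with $j_o^-j_o=\mathrm{id}$.

For each $h\in X$ with result type $o$, choose a polynomial map $\Phi_h:\mathbb R^{I_h}\to\mathbb R\mathcal B_o$ whose partial derivatives satisfy
$$(\partial^U\Phi_h)(W)=h[U;W]\qquad\text{for all }(U,W)\in S_h. \tag{4}$$
This is Hermite interpolation. Powers of the maximal ideals of distinct points are comaximal, so the Chinese remainder theorem lets us prescribe finitely many Taylor coefficients at finitely many points.

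By induction on $\rho=\rho_1\Rightarrow\cdots\Rightarrow\rho_k\Rightarrow o$, define $r^0_\rho$, and $\gamma_0(h)$ for each $h\in X$ of type $\rho$, by
$$r^0_\rho(f)=L_\rho\Big(\big(j_o^-\,f(\gamma_0(z))\big)_{z\in Z_\rho}\Big),$$
$$\gamma_0(h)(a_1,\dots,a_k)=j_o\,\Phi_h\big(r^0_{\rho_1}a_1,\dots,r^0_{\rho_k}a_k\big).$$
The right-hand sides use only data at the smaller types $\rho_i$. The first map is smooth and linear, and the second is smooth. Variables outside $X$ are sent to $0$.

We prove two statements by induction on $n\leq M$:

- $(\mathrm a_n)$ $[\![b]\!]_0=j_o(b)$ for all $b\in\mathcal B_o$ of size at most $n$, and all base types $o\in\mathcal T$.
- $(\mathrm b_n)$ $r^0_\rho([\![b]\!]_0)=b$ for all $b\in\mathcal B_\rho$ of size at most $n$, and all $\rho\in\mathcal T$.

Both are vacuous for $n=0$. Assume $(\mathrm b_{n-1})$, and let $b=h[U;W]$ have size at most $n$. The maps $r^0$ send the base point in (V0) to $W$. They send each direction in (V0) to the corresponding coordinate vector of $\mathbb R^{I_h}$. As $r^0$ and $j_o$ are linear, the chain rule and (4) give
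$$[\![b]\!]_0=j_o\big((\partial^U\Phi_h)(W)\big)=j_o(b).$$
This is $(\mathrm a_n)$.

Now let $b\in\mathcal B_\rho$ have size at most $n$. Then $[\![b]\!]_0(\gamma_0(z))=[\![b\bullet z]\!]_0=j_o(b\bullet z)$ by $(\mathrm a_n)$. Hence $r^0_\rho([\![b]\!]_0)=L_\rho T_\rho(b)=b$, which is $(\mathrm b_n)$. ∎

### 5.3 The Discrete Component

The group $G_o$ need not contain a copy of $\mathbb Z\mathcal B_o$, so we cannot ask for an additive read-back map. It is enough to have one that is correct on short sums.

**Lemma 5.3.** *Keep the hypothesis and the data of Lemma 5.2. Suppose also that, for each base type $o\in\mathcal T$, the group $G_o$ has an element $g_o$ of order at least $(M+1)^{|\mathcal B_o|}$, possibly infinite. Then there are an assignment $\gamma_1$ and functions $r^1_\rho:[\![\rho]\!]_1\to\mathbb Z\mathcal B_\rho$ such that*
$$r^1_\rho\Big(\sum_{b\in Y}[\![b]\!]_1\Big)=Y$$
*for every multiset $Y$ of at most $M$ members of $\mathcal B_\rho$.*

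*Proof.* Enumerate $\mathcal B_o$ as $b_0,b_1,\dots$, and let $\iota_o:\mathbb Z\mathcal B_o\to G_o$ be the homomorphism with $\iota_o(b_i)=(M+1)^ig_o$. By uniqueness of expansions in base $M+1$, it is injective on the elements whose coefficients lie in $\{0,\dots,M\}$. Choose any function $\iota_o^-:G_o\to\mathbb Z\mathcal B_o$ that inverts it on those elements.

Define $\Psi_h:\mathbb R^{I_h}\times\mathbb Z^{I_h}\to\mathbb Z\mathcal B_o$ by
$$\Psi_h(v,w)=\sum_{(U,W)\in S_h,\ W=v}\binom{w-W}{U}\,h[U;W].$$
Here $\binom{w}{U}=\prod_i\binom{w_i}{U_i}$ is a product of integer-valued binomial polynomials. The $U'$-fold forward difference of $\binom wU$ at $w=0$ is $1$ if $U'=U$, and $0$ otherwise. So for $(U,W)\in S_h$,
$$\sum_{V\leq U}(-1)^{|U|-|V|}\binom UV\,\Psi_h(W,W+V)=h[U;W]. \tag{5}$$

By induction on types, as before, set
$$r^1_\rho(f)=L_\rho\Big(\big(\iota_o^-\,f(\gamma(z))\big)_{z\in Z_\rho}\Big),$$
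$$\gamma_1(h)(a_1,\dots,a_k)=\iota_o\,\Psi_h\Big(\big(r^0_{\rho_i}((a_i)_0)\big)_i,\ \big(r^1_{\rho_i}((a_i)_1)\big)_i\Big).$$
No regularity needs to be checked, since second components are arbitrary functions. We prove by induction on $n\leq M$:

- $(\mathrm a_n)$ $[\![b]\!]_1=\iota_o(b)$ for all $b\in\mathcal B_o$ of size at most $n$.
- $(\mathrm b_n)$ The conclusion of the lemma holds whenever all members of $Y$ have size at most $n$.

Statement $(\mathrm a_0)$ is vacuous. Assume $(\mathrm a_n)$, and let $Y$ be as in $(\mathrm b_n)$. Applying $\sum_{b\in Y}[\![b]\!]_1$ to $\gamma(z)$ gives $\iota_o\big(\sum_{b\in Y}b\bullet z\big)$. The coefficients of the inner sum lie in $\{0,\dots,M\}$, so $\iota_o^-$ recovers it. Hence $r^1_\rho$ returns $L_\rho T_\rho(Y)=Y$, proving $(\mathrm b_n)$.

Now assume $(\mathrm b_n)$ with $n<M$, and let $b=h[U;W]$ have size at most $n+1$. Expand the difference in (V1) as an alternating sum over $V\leq U$. In the summand for $V$, the $i$-th argument of $\gamma_1(h)$ is
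$$\Big(\sum_{c\in W_i}[\![c]\!]_0,\ \sum_{c\in W_i+V_i}[\![c]\!]_1\Big).$$
By Lemma 5.2, $r^0$ reads the first component as $W_i$. The multiset $W_i+V_i$ has at most $n$ members, each of size at most $n$, so $r^1$ reads the second component as $W_i+V_i$. Thus $[\![b]\!]_1$ is the image under $\iota_o$ of the left-hand side of (5). It equals $\iota_o(b)$, proving $(\mathrm a_{n+1})$. ∎

**Theorem 5.4** (Separation). *For any two distinct normal forms of the same type there is an integer $n$ with the following property. If every $E_o$ has dimension at least $n$ and every $G_o$ has an element of order at least $n$, then the two normal forms have different denotations.*

*Proof.* Let the type be $\tau$. Choose $\mathcal T$, $M$ and $X$ so that each of the two normal forms has at most $M$ summands, all in $\mathcal B_\tau$. Take $n$ at least as large as every $(M+1)^{|\mathcal B_o|}$ with $o\in\mathcal T$.

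In the environment of Lemmas 5.2 and 5.3, a normal form $(P,Q)$ has the value
$$\Big(\sum_{b\in P}[\![b]\!]_0,\ \sum_{b\in P+Q}[\![b]\!]_1\Big).$$
Applying $r^0_\tau$ and $r^1_\tau$ recovers $P$ and $P+Q$, and hence $(P,Q)$. ∎

## 6 Completeness

We now combine normalisation and separation, and then specialise to the two classical kinds of derivative.

### 6.1 The Difference λ-Calculus

**Theorem 6.1** (Completeness). *For terms $s,t$ of the same type, the following are equivalent:*

1. *$s\approx t$.*
2. *$[\![s]\!]=[\![t]\!]$ under every interpretation in every difference λ-category.*
3. *$[\![s]\!]=[\![t]\!]$ in $\mathbf{Hyb}$ when every base type is interpreted by $(\ell^2,\mathbb Z)$.*
4. *For each $n\geq1$, $[\![s]\!]=[\![t]\!]$ in $\mathbf{Hyb}$ when every base type is interpreted by $(\mathbb R^n,\mathbb Z/n)$.*
5. *There is a normal form $N$ with $s\twoheadrightarrow N$ and $t\twoheadrightarrow N$.*

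*Each term is convertible to exactly one normal form, and $\approx$ is decidable.*

*Proof.* Theorem 2.3 gives $1\Rightarrow2$. By Theorem 4.2, statement 2 implies both 3 and 4.

Assume 3 or 4, and let $N_s,N_t$ be the normal forms given by Theorem 3.7. By soundness they have the same denotations as $s$ and $t$. Theorem 5.4 then forces $N_s=N_t$, which is 5. Finally, $5\Rightarrow1$ because $\twoheadrightarrow$ is contained in $\approx$.

Convertible normal forms are equal, by soundness and Theorem 5.4. To decide $s\approx t$, compute and compare $N_s$ and $N_t$. ∎

The equivalence of 1 and 5 is the Church–Rosser property for typed terms modulo $\equiv$, which Remark 3.2 showed to need a corrected statement.

Call an interpretation **complete** if $[\![s]\!]=[\![t]\!]$ always implies $s\approx t$. An abelian group $G$ has **infinite exponent** if $mG\neq0$ for every $m\geq1$.

**Theorem 6.2.** *The interpretation $[\![o]\!]=(E_o,G_o)$ in $\mathbf{Hyb}$ is complete if and only if every $E_o$ is infinite-dimensional and every $G_o$ has infinite exponent.*

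*Proof.* If all elements of $G$ have order less than $n$, then $n!\,G=0$. A group of infinite exponent therefore has an element of order at least $n$, for each $n$. Sufficiency now follows from Theorems 3.7 and 5.4, as in the previous proof.

For necessity, suppose first that $mG_o=0$ with $m\geq1$, and let $x:o$. The sum of $m$ copies of $\varepsilon x$ denotes $0$. These are distinct normal forms, so they are not convertible.

Suppose instead that $\dim E_o=n$ is finite. Take variables $x_0,\dots,x_n:o$ and a variable $h$ with $n+1$ arguments of type $o$ and result type $o$. For each permutation $\pi$ of $\{0,\dots,n\}$, put
$$b_\pi=h[\{x_{\pi(0)}\};\varnothing]\cdots[\{x_{\pi(n)}\};\varnothing].$$
Let $e$ be the sum of the $b_\pi$ with $\pi$ even, and $d$ the sum of those with $\pi$ odd. By (V0), $[\![e]\!]_0-[\![d]\!]_0$ is an alternating multilinear function of $n+1$ vectors in $E_o$, so it vanishes.

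The terms $e+\varepsilon d$ and $d+\varepsilon e$ thus have equal first components. Both have second component $[\![e]\!]_1+[\![d]\!]_1$. They are distinct normal forms, so they are not convertible. ∎

### 6.2 Differentials and Finite Differences

Let $\approx_0$ and $\approx_1$ be the congruences obtained from $\approx$ by adding $\varepsilon t=0$ and $\varepsilon t=t$ respectively. Erasing $\varepsilon$ from (E1)–(E7) and (1) identifies $\approx_0$ with the equational theory of the simply-typed differential λ-calculus [7], with natural-number coefficients and η.

**Theorem 6.3.** *The relations $\approx_0$ and $\approx_1$ are decidable. Moreover:*

1. *An interpretation $[\![o]\!]=E_o$ in $\mathbf{Con}$ is complete for $\approx_0$ if and only if every $E_o$ is infinite-dimensional. The interpretations over the spaces $\mathbb R^n$ are jointly complete.*
2. *An interpretation $[\![o]\!]=G_o$ in $\mathbf{Ab}_\star$ is complete for $\approx_1$ if and only if every $G_o$ has infinite exponent. The interpretations over the groups $\mathbb Z/n$ are jointly complete.*

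*Proof.* Both interpretations are sound, by Theorem 2.3 and the value of $\varepsilon$ in each category.

For part 1, Theorem 3.7 makes every term $\approx_0$-equal to a sum of basic terms. Lemma 5.2, which does not involve the groups, separates distinct sums once the dimensions are large enough. Conversely, the terms $e$ and $d$ of the previous proof agree in dimension $n$. They differ over $\ell^2$, so $e\not\approx_0d$.

For part 2, call a basic term **centred** if all its multisets $W_i$ are empty, at every depth. By (E7),
$$f\,a\;\approx_1\;f\,(0+\varepsilon a)\;\approx_1\;f\,0+(\mathrm Df\cdot a)\,0 .$$
Repeat the proof of Lemma 3.6 with centred basic terms and spines, using this equation for the application case of (3). It shows that every term is $\approx_1$-equal to a sum of centred basic terms.

Now take $E_o=0$ and $r^0_\rho=0$ in the proof of Lemma 5.3, and restrict $(\mathrm a_n)$ and $(\mathrm b_n)$ to centred terms. These are closed under $b\mapsto b\bullet z$ and under taking entries. Lemma 5.2 was used only to read the first component of an argument as $W_i$, and this remains valid because $W_i=\varnothing$. So distinct sums of centred terms are separated once each $G_o$ has an element of large enough order. Conversely, if $mG_o=0$, then the sum of $m$ copies of $x:o$ denotes $0$ over $G_o$ but not over $\mathbb Z$.

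In both cases the sum of basic terms is computable and, by separation, unique. This gives decidability. ∎

**Remark 6.4.** Let $f:o\Rightarrow o$ and $x:o$. The terms $\varepsilon(f\,x)$ and $\varepsilon(f\,(\varepsilon x))$ are related by both $\approx_0$ and $\approx_1$. Their normal forms are
$$\varepsilon f[\varnothing;\{x\}]\qquad\text{and}\qquad\varepsilon f[\varnothing;\varnothing]+\varepsilon f[\{x\};\varnothing],$$
which differ. So $\approx$ is strictly finer than the intersection of the two classical theories, and no interpretation in $\mathbf{Con}\times\mathbf{Ab}_\star$ is complete. The dependence of $f_1$ on $x_0$ in Definition 4.1 cannot be dropped.

## 7 Conclusions

### 7.1 Summary of Results

The soundness theorem for the simply-typed difference λ-calculus has a converse in one concrete category. The equations valid in all difference λ-categories are exactly those valid in $\mathbf{Hyb}$ over $(\ell^2,\mathbb Z)$, and they can be decided by normalisation. We have characterised the complete choices of base objects in $\mathbf{Hyb}$, in $\mathbf{Con}$ and in $\mathbf{Ab}_\star$.

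### 7.2 Future Work

Our arguments depend on types, and they produce one normalising reduction sequence. We have not proved confluence of the untyped calculus with $\varepsilon^2t=\varepsilon t$ added, nor strong normalisation for a corrected rewriting system.

Theorem 3.1 also raises a question about embeddings. Garner and Lemay [10] showed that every small Cartesian differential category embeds fully in a Cartesian closed one. The analogue for difference categories is false. In the module example of [1, §6.2], $\varepsilon$ is multiplication by an arbitrary scalar $r$. When $r^2\neq r$, Theorem 3.1 rules out any faithful $\varepsilon$-preserving functor into a difference λ-category. We do not know whether idempotence is the only obstruction.
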